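\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ol}[1]{\overline{#1}}
\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bQ{\mathbb{Q}}
\def\Irr{\textnormal{Irr}}

\begin{document}
\title{Non-negative virtual characters of products of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serre asks whether every non-negative virtual character of mean one of a compact, simply connected Lie group is the squared modulus of an irreducible character. We prove that the answer is positive for a group if and only if it is positive for each simple factor, provided that at most one factor has non-real characters. As an application, we determine the non-negative virtual characters of mean one for all compact connected Lie groups whose simple factors have rank one. The question is not settled here for simple groups of higher rank.
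\end{abstract}
\maketitle

\section{Introduction}
A classical theorem of Burnside says that an irreducible character $\chi$ of a finite group, of degree greater than one, has a zero. The usual proof needs only three properties of $f=|\chi|^2$: it is a non-constant virtual character, it is non-negative, and its mean value is $1$. Non-negative virtual characters of mean $1$ are called \emph{S-characters}. Finite groups have many of them, for example all transitive permutation characters, and their zeros are studied in \cite{BJM}.

Connected groups appear to have far fewer. Serre \cite{Serre} shows that a torus has no S-character other than $1$, and that the S-characters of $SU(2)$ are the squares of the irreducible characters. He asks whether every compact, connected, simply connected Lie group $G$ has the following property:
\begin{equation*}
\text{every S-character of $G$ is of the form $|\chi|^2$, with $\chi$ irreducible.} \tag{S}
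\end{equation*}

The purpose of this article is to study (S) for groups that are not simple. This is not a formal matter. An S-character of $G_1\times G_2$ is a probability density whose two marginals are S-characters, but a density is usually very far from being determined by its marginals. Our first result is that it is determined by them when they are squares of real characters.

\begin{theorem}\label{thm:A}
Let $G=G_1\times\cdots\times G_k$, where each $G_i$ is either a torus or a compact, connected, simply connected Lie group. Let $f$ be an S-character of $G$ whose marginal on $G_i$ is $\chi_i^2$, with $\chi_i$ a real-valued irreducible character. Then $f=(\chi_1\otimes\cdots\otimes\chi_k)^2$.
\end{theorem}

No hypothesis such as (S) is made on the factors in this theorem. Call a simply connected group \emph{self-dual} if all its characters are real, or equivalently if its Weyl group contains $-1$. The self-dual simple groups are those of types $A_1$, $B_n$, $C_n$, $D_{2n}$, $E_7$, $E_8$, $F_4$ and $G_2$. Our second result allows one arbitrary factor.

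\begin{theorem}\label{thm:B}
Let $G_1$, $G_2$ be compact, connected, simply connected Lie groups, with $G_1$ self-dual. Then $G_1\times G_2$ has property \textnormal{(S)} if and only if $G_1$ and $G_2$ do. In particular, a simply connected group with at most one simple factor that is not self-dual has property \textnormal{(S)} if and only if its simple factors do.
\end{theorem}

Together with the cases treated by Serre, Theorem \ref{thm:A} answers the question for a family of groups of unbounded semisimple rank.

\begin{corollary}\label{cor:C}
Let $G$ be a compact, connected Lie group whose simple factors all have rank one, for example $SU(2)^n$ or $SO(4)$. The S-characters of $G$ are exactly the functions $|\chi|^2$, where $\chi$ is an irreducible character of a finite connected cover of $G$.
\end{corollary}

These results fall short of a full answer to Serre's question. We prove nothing about (S) for simple groups of rank at least two, and our reduction does not cover a product of two simple groups that both have non-real characters. Section \ref{sec:nonreal} describes an inequality that any positive answer in the latter case would have to imply.

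The proofs go as follows. A real irreducible character $\chi$ is an orthogonal polynomial in the fundamental characters. The argument that locates the zeros of orthogonal polynomials in one variable then shows that every irreducible factor of $\chi$ changes sign on the group. Hence an S-character with marginal $\chi^2$ is divisible by $\chi^2$ in the representation ring. For Theorem \ref{thm:A} we divide by $\chi$ only once, and obtain a virtual character whose coefficients are correlation coefficients. Since they are integers, all but one of them vanish. This is a version of the maximal correlation argument of probability theory \cite{Renyi}. For Theorem \ref{thm:B} we divide by $\chi^2$ and restrict to a maximal torus of $G_1$. If the result is not constant along the torus, Fej\'er's inequality produces five S-characters of $G_2$ in arithmetic progression. We exclude this by passing to the Weyl numerators, using a computation of Venkatesh and Viswanath \cite{VV} from their proof of Rajan's unique factorization theorem for tensor products \cite{Rajan}.

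Section 2 collects elementary facts about S-characters. Section 3 proves the divisibility statement, and Section 4 proves Theorem \ref{thm:A} and Corollary \ref{cor:C}. Section 5 treats arithmetic progressions and proves Theorem \ref{thm:B}.

\vspace{0.3cm}

\noindent\textbf{Notation.}
All groups are compact, connected Lie groups, with Haar measure of total mass $1$. We write $\Irr(G)$ for the set of irreducible characters, $R(G)$ for the ring of virtual characters, and $R(G)_\bC=R(G)\otimes\bC$. Thus $R(G_1\times G_2)=R(G_1)\otimes R(G_2)$. Elements of $R(G)_\bC$ are real analytic, so a non-zero element does not vanish on any non-empty open set.

For $G$ simply connected of rank $r$ we fix a maximal torus $T$ and simple roots $\alpha_1,\dots,\alpha_r$. The Weyl group is $W$, and $\rho$ (resp. $\rho^\vee$) is the half sum of the positive roots (resp. coroots). The character of $T$ with weight $\mu$ is $e^\mu$, and $\chi_\lambda$ is the irreducible character with highest weight $\lambda$. We put $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$.

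\section{S-characters}

\begin{definition}
An \emph{S-character} of $G$ is an element $f\in R(G)$ with $f\ge 0$ and $\int_G f=1$.
\end{definition}

\subsection{Marginals.}
Let $f$ be an S-character of $G_1\times G_2$, and expand it in the second variable:
\begin{equation}\label{eqn:expand}
f(x,y)=\sum_{\beta\in\Irr(G_2)}a_\beta(x)\beta(y),\qquad a_\beta(x)=\int_{G_2}f(x,y)\ol{\beta(y)}\,dy .
\end{equation}
The sum is finite and $a_\beta\in R(G_1)$. The coefficient $f_1$ of the trivial character is an S-character of $G_1$, which we call the \emph{marginal} of $f$ on $G_1$. Since $f\ge 0$ and $|\beta|\le\beta(1)$,
\begin{equation}\label{eqn:dominate}
|a_\beta|\le\beta(1)f_1 .
\end{equation}
The marginal on $G_2$ is defined in the same way.

\subsection{Tori and $SU(2)$.}
We use the following form of Fej\'er's inequality.

\begin{proposition}\label{prop:Fejer}
Let $u=\sum c_\nu e^\nu$ be a non-negative trigonometric polynomial on a torus. Let $\mu\ne 0$ be a weight with $c_{m\mu}=0$ for all integers $m\ge 2$. Then $2|c_\mu|\le c_0$.
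\end{proposition}
\begin{proof}
The average of the translates of $u$ by the subgroup $\ker(e^\mu)$ is the function $c_0+2\,\textnormal{Re}(c_\mu e^\mu)$. It is non-negative, and $e^\mu$ takes every value of modulus one.
\end{proof}

\begin{proposition}[Serre \cite{Serre}]\label{prop:Serre}
The only S-character of a torus is $1$. The group $SU(2)$ has property \textnormal{(S)}.
\end{proposition}
\begin{proof}
We recall the argument for completeness. For a torus, a non-zero weight of maximal length would have a non-zero integer coefficient of modulus at most $\tfrac12$, by Proposition \ref{prop:Fejer}.

For $SU(2)$, identify $T$ with the unit circle and put $F(t)=(2-t^2-t^{-2})f(t)$. By the Weyl integration formula this non-negative Laurent polynomial has constant term $2$. Let $c(t^m+t^{-m})$ be its top term. Proposition \ref{prop:Fejer} gives $c=\pm1$. The average of $F$ over the solutions of $t^m=-c$ is then $0$, so each solution is a zero of order at least two. Hence $F=2+c(t^m+t^{-m})$. Since $F(\pm1)=0$, we have $c=-1$ and $m=2d$. Thus $f$ is the square of the irreducible character of degree $d$.
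\end{proof}

\section{Factors of a real irreducible character}\label{sec:factors}
In this section $G$ is simply connected, of rank $r$.

\subsection{Characters as orthogonal polynomials.}
The ring $R(G)$ is the polynomial ring over $\bZ$ on the fundamental characters. Let $A\subset R(G)_\bC$ be the real algebra of real-valued elements. Then $A=\bR[u_1,\dots,u_r]$, where the $u_i$ are the real fundamental characters, together with the real and imaginary parts of one character from each conjugate pair of non-real ones.

The Jacobian of the fundamental characters on the Lie algebra of $T$ is a non-zero multiple of the Weyl denominator \cite[Section 8]{Steinberg}. Thus $u=(u_1,\dots,u_r)$ is a local diffeomorphism on the open fundamental alcove. Its image is a connected open set $\Omega\subset\bR^r$, which is dense in $u(G)$.

For $0\ne a\in R(G)_\bC$, let $\deg(a)$ be the maximum of $\langle\mu,\rho^\vee\rangle$ over the weights $\mu$ occurring in $a|_T$. The group algebra of the weight lattice is a domain, so
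\[ \deg(ab)=\deg(a)+\deg(b). \]
Every weight $\mu\ne\lambda$ of $\chi_\lambda$ satisfies $\langle\mu,\rho^\vee\rangle<\langle\lambda,\rho^\vee\rangle$. Therefore $\deg(a)$ is also the maximum of $\deg(\chi_\lambda)$ over the irreducible constituents $\chi_\lambda$ of $a$. In particular $\deg(a)>0$ when $a$ is not constant, and an irreducible character is orthogonal to all elements of smaller degree.

\begin{proposition}\label{prop:sign}
Let $\chi\in\Irr(G)$ be real-valued. Every non-constant divisor of $\chi$ in $A$ takes both signs on $\Omega$. In particular $\chi$ has no repeated irreducible factor in $A$.
\end{proposition}
\begin{proof}
Suppose $\chi=vw$ with $v,w\in A$ and $v$ non-constant. Then $\deg(w)<\deg(\chi)$, so
\[ \int_G vw^2=\int_G\chi w=0 .\]
Since $vw^2$ is not identically zero, $v$ takes both signs on $G$, and hence on $\Omega$. The last assertion follows because a square does not change sign.
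\end{proof}

\subsection{Divisibility.}
The next statement is a local form of the sign-changing criterion of real algebraic geometry, cf. \cite[Section 4.5]{BCR}.

\begin{proposition}\label{prop:real}
Let $p\in A$ be irreducible and take both signs on $\Omega$. If $q\in A$ vanishes at all zeros of $p$ in $\Omega$, then $p$ divides $q$.
\end{proposition}
\begin{proof}
The closures in $\Omega$ of $\{p>0\}$ and $\{p<0\}$ cover the connected set $\Omega$, so they meet. Hence some ball in $\Omega$ contains two points at which $p$ has opposite signs. After a linear change of coordinates, the segment joining them is parallel to the $u_r$-axis. In particular $p$ involves $u_r$. Every nearby parallel segment contains a zero of $p$, which is also a zero of $q$.

If $p$ does not divide $q$, then by Gauss's lemma they are coprime in $\bR(u_1,\dots,u_{r-1})[u_r]$. The ideal $(p,q)\subset A$ then contains a non-zero polynomial in $u_1,\dots,u_{r-1}$. This polynomial vanishes on a non-empty open subset of $\bR^{r-1}$, which is impossible.
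\end{proof}

\begin{proposition}\label{prop:divide}
Let $\chi\in\Irr(G)$ be real-valued. If $a\in R(G)$ satisfies $|a|\le C\chi^2$ for some constant $C$, then $a\in\chi^2R(G)$.
\end{proposition}
\begin{proof}
Let $q\in A$ be the real or the imaginary part of $a$. It vanishes wherever $\chi$ does. By Propositions \ref{prop:sign} and \ref{prop:real}, it is divisible by each irreducible factor of $\chi$, and hence by $\chi$. By continuity $|q/\chi|\le C|\chi|$, so the same argument shows that $\chi$ divides $q/\chi$. Thus $a=\chi^2b$ with $b\in R(G)_\bC$.

The coefficients of $b$ are the unique solution of a linear system defined over $\bQ$, so they are rational. Since $\chi$ belongs to a $\bZ$-basis of $R(G)$, it is a primitive polynomial in the fundamental characters. Gauss's lemma now gives $b\in R(G)$.
\end{proof}

\begin{remark}\label{rem:torus}
The only real irreducible character of a torus is $1$, so Proposition \ref{prop:divide} holds trivially for tori as well.
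\end{remark}

\section{Products with real marginals}

\subsection{Two factors.}
\begin{proposition}\label{prop:two}
Let each of $G_1$, $G_2$ be a torus or simply connected. Let $f$ be an S-character of $G_1\times G_2$ with marginals $\chi^2$ and $\psi^2$, where $\chi\in\Irr(G_1)$ and $\psi\in\Irr(G_2)$ are real-valued. Then $f(x,y)=\chi(x)^2\psi(y)^2$.
\end{proposition}
\begin{proof}
By \eqref{eqn:expand}, \eqref{eqn:dominate} and Proposition \ref{prop:divide}, we can write
\[ f(x,y)=\chi(x)^2\sum_{\alpha\in\Irr(G_1)}\alpha(x)b_\alpha(y),\qquad b_\alpha\in R(G_2). \]
The functions $\chi^2\alpha$ are linearly independent. Hence each $b_\alpha$ is a linear combination of the coefficients of $f$ in its expansion in $\Irr(G_1)$. Inequality \eqref{eqn:dominate}, with the factors interchanged, gives $|b_\alpha|\le C\psi^2$. Applying Proposition \ref{prop:divide} again,
\[ f(x,y)=\chi(x)^2\psi(y)^2g(x,y),\qquad g\in R(G_1\times G_2). \]
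By continuity $g\ge 0$, and the assumption on the marginals becomes
\begin{equation}\label{eqn:stochastic}
\int_{G_2}g(x,y)\psi(y)^2\,dy=1,\qquad \int_{G_1}g(x,y)\chi(x)^2\,dx=1
\end{equation}
for all $x$ and all $y$ respectively.

Consider the virtual character $h(x,y)=\chi(x)\psi(y)g(x,y)$. The multiplicity of $\alpha\otimes\beta$ in $h$ is the integer
\[ n_{\alpha\beta}=\int_{G_1\times G_2}\xi\,\ol{\eta}\,g, \qquad \xi=\ol{\alpha}\otimes\psi,\quad \eta=\chi\otimes\beta .\]
By \eqref{eqn:stochastic}, both $\xi$ and $\eta$ are unit vectors in $L^2(g\,dx\,dy)$. If $n_{\alpha\beta}\ne0$, then equality holds in the Cauchy--Schwarz inequality, so $\xi$ and $\eta$ are proportional on the non-empty open set $\{g>0\}$. By analyticity they are proportional everywhere. Both are irreducible characters, and therefore $\alpha=\chi$ and $\beta=\psi$.

It follows that $h$ is a multiple of $\chi\otimes\psi$. Thus $g$ is constant, and $g=1$ by \eqref{eqn:stochastic}.
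\end{proof}

\subsection{The general case.}
\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose first that all $G_i$ are simply connected. By induction on $k$, the marginal of $f$ on $G_1\times\cdots\times G_{k-1}$ is the square of the real irreducible character $\chi_1\otimes\cdots\otimes\chi_{k-1}$. Proposition \ref{prop:two} completes the inductive step.

In general write $G=Z\times G'$, where $Z$ is the product of the torus factors. The marginal of $f$ on $Z$ is $1$ by Proposition \ref{prop:Serre}, and the marginal on $G'$ is determined by the first paragraph. Apply Proposition \ref{prop:two} once more.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
The group $G$ has a finite cover $Z\times SU(2)^n$, with $Z$ a torus. An S-character of $G$ pulls back to an S-character of this cover. By Proposition \ref{prop:Serre} the pullback satisfies the hypothesis of Theorem \ref{thm:A}, so it has the stated form.

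Conversely, let $\chi$ be an irreducible character of a finite connected cover of $G$. The kernel of the covering is central, and acts by scalars in the corresponding representation. Hence $|\chi|^2$ descends to a character of $G$, and it has mean $1$.
\end{proof}

\section{Reduction to the simple factors}

\subsection{Logarithms of Weyl numerators.}
Let $G$ be simply connected and put $X_i=e^{-\alpha_i}$. The normalized Weyl numerator of a dominant weight $\lambda$ is
\[ U_\lambda=\sum_{w\in W}(-1)^{l(w)}e^{w(\lambda+\rho)-(\lambda+\rho)}\in\bZ[X_1,\dots,X_r]. \]
It has constant term $1$, and the Weyl character formula reads $\chi_\lambda=e^\lambda U_\lambda/U_0$.

Let $I$ be a non-empty set of vertices of the Dynkin diagram. Setting $X_i=0$ for $i\notin I$ turns $U_\lambda$ into the normalized numerator for the subdiagram $I$ and the weight $\nu=\lambda|_I=(\lambda_i)_{i\in I}$. Consider the sum of those terms of the formal power series $-\log U_\lambda$ that involve exactly the variables $X_i$, $i\in I$. It depends only on $I$ and $\nu$, and we denote it $L_{I,\nu}$. If $I$ is disconnected then the numerator factors, so $L_{I,\nu}=0$. For connected $I$ we use the following result.

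\begin{proposition}[Venkatesh--Viswanath \cite{VV}]\label{prop:VV}
If $I$ is connected, there is a constant $c_I>0$, independent of $\nu$, such that
\[ L_{I,\nu}=c_I\prod_{i\in I}X_i^{\nu_i+1}+(\text{terms of higher total degree}). \]
\end{proposition}

\begin{proposition}\label{prop:AP}
Let $a,b\in R(G)$. If $a+jb$ is a product of two irreducible characters for each $j=-2,-1,0,1,2$, then $b=0$.
\end{proposition}
\begin{proof}
Write $a+jb=\chi_{\lambda(j)}\chi_{\lambda'(j)}$ and $\sigma(j)=\lambda(j)+\lambda'(j)$. Among the five weights $\sigma(j)$, choose one, $\sigma$, that is maximal for the dominance order. The coefficient of $e^\sigma$ in $a+jb$ is $1$ if $\sigma(j)=\sigma$, and is $0$ otherwise. It is also an affine function of $j$. Hence $\sigma(j)=\sigma$ for all $j$. Multiplying by $e^{-\sigma}U_0^2$, we find that
\[ P_j:=U_{\lambda(j)}U_{\lambda'(j)}=P_0+jQ,\qquad Q=e^{-\sigma}U_0^2\,b .\]
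Here $Q=P_1-P_0$ is a polynomial in the $X_i$ with no constant term.

Suppose $Q\ne0$. Choose a monomial $M$ of least total degree $d$ in $Q$. Let $q\ne0$ be its coefficient, and let $I$ be the set of indices of the variables in $M$. The series
\[ D_j=\log P_0-\log P_j=-\log(1+jQ/P_0) \]
has no terms of degree less than $d$, and the coefficient of $M$ in it is $-jq$.

Let $m_j(\nu)\in\{0,1,2\}$ be the number of times that $\nu$ occurs in the list $\lambda(j)|_I,\ \lambda'(j)|_I$. The part of $D_j$ involving exactly the variables indexed by $I$ is the finite sum
\begin{equation}\label{eqn:part}
\sum_\nu\big(m_j(\nu)-m_0(\nu)\big)L_{I,\nu}.
\end{equation}
For $j\ne0$ this series is non-zero and its least degree is $d$. In particular $I$ is connected. The leading monomials in Proposition \ref{prop:VV} are distinct for distinct $\nu$, so those of least degree cannot cancel in \eqref{eqn:part}. It follows that $m_j(\nu)=m_0(\nu)$ whenever $\sum_{i\in I}(\nu_i+1)<d$. Now let $\nu$ be defined by $M=\prod_{i\in I}X_i^{\nu_i+1}$. Comparing coefficients of $M$ gives
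\[ c_I\big(m_j(\nu)-m_0(\nu)\big)=-jq,\qquad j=-2,\dots,2 .\]
Thus $m_j(\nu)$ takes five different values, although it lies in $\{0,1,2\}$. This contradiction shows that $Q=0$, and so $b=0$.
\end{proof}

\subsection{Restriction to the maximal torus.}
\begin{proposition}\label{prop:split}
Let $G_1$, $G_2$ be simply connected. Assume that $G_1$ is self-dual and that $G_2$ has property \textnormal{(S)}. Let $f$ be an S-character of $G_1\times G_2$ whose marginal on $G_1$ is $\chi^2$, with $\chi\in\Irr(G_1)$. Then $f=|\chi\otimes\psi|^2$ for some $\psi\in\Irr(G_2)$.
\end{proposition}
\begin{proof}
By \eqref{eqn:dominate} and Proposition \ref{prop:divide}, $f(x,y)=\chi(x)^2g(x,y)$ with $g\in R(G_1\times G_2)$. By continuity $g\ge0$, and $\int_{G_2}g(x,y)\,dy=1$ for all $x$. Restrict the first variable to a maximal torus of $G_1$:
\[ g(t,y)=\sum_\mu e^\mu(t)g_\mu(y),\qquad g_\mu\in R(G_2). \]
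The mean of $g_\mu$ is $1$ for $\mu=0$, and is $0$ otherwise. Since $g$ is real, $g_{-\mu}=\ol{g_\mu}$. Since the Weyl group of $G_1$ contains $-1$, also $g_{-\mu}=g_\mu$. Hence each $g_\mu$ is real-valued.

Suppose that $g_\mu\ne0$ for some $\mu\ne0$, and choose such a $\mu$ of maximal length. Proposition \ref{prop:Fejer}, applied for each fixed $y$, gives $2|g_\mu|\le g_0$. The five functions
\[ g_0+jg_\mu,\qquad j=-2,\dots,2, \]
are therefore S-characters of $G_2$. By (S), each is the product of an irreducible character and its conjugate. This contradicts Proposition \ref{prop:AP}.

Thus $g(t,y)=g_0(y)$ for all $t$ in the torus, and hence $g(x,y)=g_0(y)$ for all $x\in G_1$. Finally $g_0$ is an S-character of $G_2$, so $g_0=|\psi|^2$ with $\psi$ irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $G_1$ and $G_2$ have property (S). The marginal on $G_1$ of any S-character of the product is the square of an irreducible character, so Proposition \ref{prop:split} applies.

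Conversely, suppose that the product has property (S), and let $f$ be an S-character of $G_1$. Then $f\otimes1=|\chi\otimes\psi|^2$ for some irreducible $\chi$, $\psi$, and integration over $G_2$ gives $f=|\chi|^2$. The same argument applies to $G_2$.

The last assertion follows by splitting off the self-dual simple factors one at a time.
\end{proof}

\subsection{Non-real characters.}\label{sec:nonreal}
Proposition \ref{prop:divide} has no direct analogue for a non-real character $\chi$. For example, if $\chi$ is the defining character of $SU(3)$, then $\chi^2$ is dominated by $|\chi|^2$ but is not divisible by it. The next statement shows that property (S) for all powers of a group would imply a weaker substitute.

\begin{proposition}
Let $G$ be simply connected, and suppose that $G^k$ has property \textnormal{(S)} for every $k$. If $\chi\in\Irr(G)$ and $a\in R(G)$ satisfy $|a|\le c|\chi|^2$ with $c<1$, then $a=0$.
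\end{proposition}
\begin{proof}
The mean of $a$ is an integer of modulus at most $c$, so it is $0$. Suppose $a(x)\ne0$ for some $x$. The numbers $a(x)^k$ and $a(x)^{2k}$ cannot both be purely imaginary, so we may choose $k$ with $4c^k\le1$ and $\textnormal{Re}\,a(x)^k\ne0$. Then
\[ b=a^{\otimes k}+\ol{a}^{\,\otimes k}\in R(G^k) \]
is real-valued and non-zero, has mean $0$, and satisfies $2|b|\le|\chi^{\otimes k}|^2$. The functions $|\chi^{\otimes k}|^2+jb$, $j=-2,\dots,2$, are thus S-characters of $G^k$. Together with (S), this contradicts Proposition \ref{prop:AP}.
\end{proof}

For real $\chi$ the conclusion holds unconditionally: by Proposition \ref{prop:divide}, $a/\chi^2$ is a virtual character of $L^2$-norm less than $1$. We do not know whether it holds for all non-real $\chi$.

\begin{thebibliography}{9}
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real algebraic geometry}, Ergebnisse der Mathematik und ihrer Grenzgebiete (3), vol.~36, Springer, 1998.

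\bibitem{BJM} T. Breuer, M. Joswig, and G. Malle, \emph{Zeros of S-characters}, arXiv preprint, 2024.

\bibitem{Rajan} C. S. Rajan, \emph{Unique decomposition of tensor products of irreducible representations of simple algebraic groups}, Ann. of Math. (2) \textbf{160} (2004), 683--704.

\bibitem{Renyi} A. R\'enyi, \emph{On measures of dependence}, Acta Math. Acad. Sci. Hungar. \textbf{10} (1959), 441--451.

\bibitem{Serre} J.-P. Serre, \emph{Z\'eros de caract\`eres}, Enseign. Math. \textbf{71} (2025).

\bibitem{Steinberg} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{25} (1965), 49--80.

\bibitem{VV} R. Venkatesh and S. Viswanath, \emph{Unique factorization of tensor products for Kac--Moody algebras}, Adv. Math. \textbf{231} (2012), 3162--3171.
\end{thebibliography}

\end{document}
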